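\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Tg}{\mathbb T_{\mathrm g}}
\newcommand{\E}{\mathrm E}
\newcommand{\ex}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\y}{\mathbf y}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Germs that Lie in All Maximal Hardy Fields}
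\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algebraic description of Boshernitzan's field $\E$, the intersection of all maximal Hardy fields. Up to substitution of iterated logarithms, it is generated by Liouville operations and by limits whose linearized equation has no flat oscillating solution. It follows that the transseries expansion of a germ determines whether the germ lies in $\E$. We also show that the differential field $\E$ is undecidable.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Hardy~\cite{Ha} specified his logarithmico-exponential functions by saying how to build them: start with the real constants and $x$, and apply field operations, $\exp$ and $\log$. Their germs at $+\infty$ form a \emph{Hardy field}, a field of germs of real functions that is closed under differentiation. In 1981 Boshernitzan~\cite{B81} introduced a larger scale of growth from the outside. Each Hardy field lies in a maximal one, and his field $\E$ is the intersection of all maximal Hardy fields. This definition does not say how to build the germs in $\E$, or how to recognize one from its differential equation. We solve both problems here.

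Boshernitzan showed that the elements of $\E$ are differentially algebraic, and that $\E$ contains every germ in a Hardy field that satisfies a first-order algebraic differential equation over $\E$; see~\cite{B82} and \cite[Theorem~6.9]{RDC}. In particular $\E$ is \emph{Liouville closed}: real closed, and closed under exponentiation and integration. Order two is different. Every solution of $y''+y=\ex^{x^2}$ lies in some Hardy field, and none lies in $\E$, because two of them differ by an oscillating germ~\cite{B87}.

Aschenbrenner, van den Dries and van der Hoeven determined the first-order theory of maximal Hardy fields~\cite{TMH}. They then used relative differential closure to prove that smooth and analytic Hardy fields give rise to the same intersection $\E$~\cite{RDC}. They also treat homogeneous linear equations of order two~\cite{SO}, and obtain restrictions on the equations that can fail to be solvable in intersections of maximal Hardy fields \cite[Part~7]{MHF}. We know of no earlier necessary and sufficient algebraic condition for membership in $\E$.

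Let $B\supseteq\R$ be a Hardy field, and let $f$ generate a Hardy field $B\langle f\rangle$ that is differentially algebraic over $\R$. Let $P$ be a minimal annihilator of $f$ over $B$, of order~$r$, with linearization
$$L\ =\ \sum_{j=0}^r\frac{\partial P}{\partial Y^{(j)}}(f)\,\partial^j.$$
An \emph{oscillating mode} of $f$ over $B$ is a solution $z=m\,\ex^{\im\phi}$ of $L(z)=0$, where $m>0$ and $\phi$ lie in a Hardy field extension of $B\langle f\rangle$ and $|\phi|\to\infty$. We call $f$ \emph{firm over~$B$} if
\begin{enumerate}
\item $B$ is dense in the ordered field $B\langle f\rangle$, and
\item no oscillating mode $z$ of $f$ over $B$ satisfies $z=o(b)$ for all $b\in B^\times$.
\end{enumerate}
Both conditions are algebraic: $L(z)=0$ is a Riccati equation for $m'/m+\im\phi'$. The word ``firm'' is borrowed from~\cite{MHF}, where it has a different definition.

Let $\E_0$ be the smallest Liouville closed Hardy field containing $\R$ with this property: every germ that is firm over a Hardy subfield $B\supseteq\R(\ex^x)$ of $\E_0$ belongs to $\E_0$. Its existence is part of our main result. We write $\exp_n$ for the $n$th iterate of $\exp$.

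\begin{theoremA}
A germ $f$ lies in $\E$ if and only if $f\circ\exp_n\in\E_0$ for some $n$.
\end{theoremA}

\noindent
Corollary~\ref{test} turns this into a recursive test on the asymptotic expansion of $f$. Although $\E$ is defined by the behavior of actual functions, it is therefore a formal object:

\begin{theoremB}
Let $f$, $g$ be germs in Hardy fields, and suppose some isomorphism $\R(x)\langle f\rangle\to\R(x)\langle g\rangle$ of ordered differential fields over $\R(x)$ sends $f$ to $g$. If $f\in\E$, then $g\in\E$.
\end{theoremB}

\noindent
Thus $\E$ corresponds to a canonical field of transseries (Corollary~\ref{canonical}). In contrast to maximal Hardy fields, it has an undecidable theory (Corollary~\ref{undec}).

The proof uses two ideas from~\cite{RDC}. First, we replace maximal Hardy fields by the differential closure of $\R$ in them. These closures are all isomorphic, and their elements have grid-based transseries expansions, which involve only finitely many scales. Second, we descend through these scales by the step $f\mapsto(f-h)'/(f-h)$, with $h$ an approximation to $f$, as in the proof of \cite[Lemma~4.10]{RDC}. The main work is to carry an oscillating mode back up.

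The analysis we need is classical: Levinson's theorem and a contraction argument. Adding a very small oscillating term to a solution is Boshernitzan's device in the example above. Flat perturbations of non-oscillating solutions also occur in~\cite{LMS,RSS}, and fixed point constructions in Hardy fields in~\cite{TMH,vdH09}.

\subsection*{Organization of the paper}
Section~\ref{s:prelim} collects the results we quote. Section~\ref{s:flat} studies the solutions of a differential equation that are flat perturbations of a given one, and Section~\ref{s:der} draws the consequences for $\E$. Section~\ref{s:scales} sets up asymptotic expansions. Theorems~A and~B are proved in Section~\ref{s:main}, and Section~\ref{s:appl} has applications.

\subsection*{Notations and conventions}
We use the terminology of~\cite{ADH}, with ``d'' for ``differentially'' and $a^\dagger=a'/a$. For germs, $g\preceq h$ means $g=O(h)$, $g\prec h$ means $g=o(h)$, and $g\asymp h$ means $g\preceq h\preceq g$. Vectors and matrices are measured in the maximum norm, and differential polynomials by their largest coefficient. From now on all Hardy fields contain $\R$ and, unless called maximal, are d-algebraic over $\R$. Isomorphisms are isomorphisms of ordered differential fields over $\R$.

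\section{Preliminaries}\label{s:prelim}

\subsection*{Differential closures of $\R$}
Let $\cM$ be the set of Hardy fields without proper d-algebraic Hardy field extension. These are the differential closures of $\R$ in maximal Hardy fields \cite[Corollary~6.1]{RDC}, and every Hardy field lies in one of them.

\begin{lemma}\label{facts}
Let $M,\widetilde M\in\cM$.
\begin{enumerate}
\item[(i)] $M$ is a closed $H$-field, and $\E=\bigcap\cM$.
\item[(ii)] If $M$ and $\widetilde M$ contain a Hardy field $B$, they are isomorphic over $B$.
\item[(iii)] If $B\subseteq M$ is a Hardy field of finite transcendence degree over $\R$ containing~$x$, then each embedding $B\to\widetilde M$ extends to an isomorphism $M\to\widetilde M$.
\item[(iv)] If $\ell\in M$ and $\ell>\R$, then $M\circ\ell^{\inv}\in\cM$. If also $\ell\in\E$, then $\E\circ\ell\subseteq\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) see \cite[Theorem~1.3, Corollaries~6.5 and~6.8]{RDC}. By \cite[Corollary~6.12]{RDC}, $M$ is a Newton-Liouville closure of the canonical $\Lambda\Omega$-expansion of any Hardy subfield, and such closures are unique \cite[16.4.8]{ADH}. This gives (ii). It also gives (iii), since $B$ is then grounded and has only one $\Lambda\Omega$-expansion \cite[16.3.19]{ADH}.

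The Hardy field $M\circ\ell^{\inv}$ is isomorphic to $M$ with the derivation $(\ell')^{-1}\partial$. So it is closed, and hence in $\cM$ by \cite[Theorem~1.3]{RDC}. Therefore $\E\circ\ell\subseteq M$. If $\ell\in\E$, this holds for every $M\in\cM$.
\end{proof}

\noindent
In particular, $f\in\E$ iff $f\circ\exp_n\in\E$. The amplitude and phase of an oscillating mode are d-algebraic, so by (ii) firmness over $B$ can be tested in any $M\in\cM$ containing $B\langle f\rangle$.

\subsection*{Complexification}
\emph{From now on $M\in\cM$ and $K:=M[\im]$.} Then $K$ is newtonian, and every linear differential operator of positive order over $K$ splits into factors of order one \cite[14.5.7, 14.5.3, 5.8.9]{ADH}. Each $a\in K^\times$ equals $|a|\ex^{\im\phi}$ with $\phi\preceq1$ in $M$, and $\ex^{\im\phi}\in K$ for all such $\phi$ \cite[Lemmas~1.6 and~1.10]{RDC}. We call a germ \emph{oscillatory} if it is a nonzero element of $K\ex^{\im\phi}$ for some $\phi\succ1$ in $M$. Such a germ $z$ is not in $K$, and $\Re z=|z|\cos\psi$ for some $\psi\succ1$ in $M$.

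The flat coarsening of a newtonian field is d-henselian \cite[14.1.2]{ADH}. We use this in the following form, where $Q_d$ is the homogeneous part of $Q$ of degree $d$.

\begin{lemma}\label{hensel}
Let $Q\in K\{Y\}$ satisfy $Q_1\ne0$, $Q_0\preceq\ex^{-x}Q_1$, and $Q_d\preceq Q_1$ for $d\geq2$. Then $Q$ has a zero $y\prec1$ in $K$. The same holds with $M$ in place of $K$.
\end{lemma}

\begin{cor}\label{linear}
Let $L\in K[\partial]$ have leading coefficient $a\ne0$, and let $\phi\in M$ and $c\in K\ex^{\im\phi}$. Then $L(y)=c$ for some $y\in K\ex^{\im\phi}$ with $y\preceq\ex^xc/a$.
\end{cor}

\begin{proof}
Assume $c\neq0$ and put $w=\ex^xc/a$. Then $Q(Y)=c^{-1}L(wY)-1$ lies in $K\{Y\}$, and its linear part has leading coefficient $\ex^x$. Apply Lemma~\ref{hensel}.
\end{proof}

\subsection*{Moderate and flat germs}
Let $F$ be a Hardy field with $\R(\ex^x)\subseteq F\subseteq M$. A continuous germ $g$ is \emph{$F$-moderate} if $g\preceq a$ for some $a\in F$. It is \emph{$F$-flat} if $g\prec a$ for all $a\in F^\times$. We write $g=O_F(h)$ if $g\preceq ah$ for some $a\in F$, and omit the prefix $F$ when it is clear.

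Flat germs are integrable. The moderate elements of $K$ form a valuation ring~$\cO_F$. This ring and its ideal of flat elements are closed under differentiation.

\begin{lemma}\label{diagonal}
Let $A$ be a square matrix over $\cO_F$. There is a matrix $U$, invertible over $\cO_F$, such that the substitution $\y=Uw$ turns $\y'=A\y$ into $w'=\Lambda w$, with $\Lambda$ diagonal over $\cO_F$.
\end{lemma}

\begin{proof}
By the cyclic vector lemma and the splitting of operators, there are a nonzero vector $u$ over $K$ and $\lambda_0\in K$ with $u'+\lambda_0u=Au$. Rescale $u$ so that one entry is~$1$ and all are $\preceq1$. That entry of the equation gives $\lambda_0\in\cO_F$. Completing $u$ to a basis with standard basis vectors makes the system block triangular over $\cO_F$. By induction on its size we reach
$$w_0'=\lambda_0w_0+\sum_{j\geq1}b_jw_j,\qquad w_j'=\lambda_jw_j\quad(j\geq1),$$
with coefficients in $\cO_F$. Corollary~\ref{linear} gives $u_j\in\cO_F$ with $u_j'+(\lambda_j-\lambda_0)u_j=b_j$. Now replace $w_0$ by $w_0-\sum_{j\geq 1}u_jw_j$.
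\end{proof}

\section{Flat Solutions}\label{s:flat}

\noindent
\emph{In this section $F$ is as above, $P\in F\{Y\}$ has order $r$ and separant $S$, and $f\in M$ is a moderate zero of $P$ such that $S(f)$ is not flat.} Let $L$ be the linearization of $P$ at~$f$. A \emph{mode} is an oscillatory solution of $L(z)=0$. For a germ $y$ put $\y=(y,y',\dots,y^{(r)})$. A \emph{flat solution} is a real germ $y$, with derivatives of all orders, such that $\y$ is flat and $P(f+y)=0$.

If $z$ is a mode, then $z^\dagger\in\cO_F$. Otherwise $z^{(j)}\sim(z^\dagger)^jz$ for all $j$, and the leading term of $L(z)$ would dominate the others. Hence all derivatives of $z$ lie in $z\cO_F$.

\subsection*{The associated system}
Solving $\big(P(f+y)\big)'=0$ for $y^{(r+1)}$ gives a system
\begin{equation}\label{system}
\y'\ =\ A\y+N(\y).
\end{equation}
Here $A$ is the companion matrix of $\partial L$, with moderate entries in $M$. The map $N$ is rational with denominator $S(f+y)$, and vanishes to second order at $0$. So there is $a\in F^>$ such that for all sufficiently large values of $x$,
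\begin{equation}\label{lipschitz}
\|N(u)-N(v)\|\leq a\,\big(\|u\|+\|v\|\big)\|u-v\|\qquad\text{whenever }\|u\|,\|v\|\leq1/a.
\end{equation}
A flat constant is zero. Hence the flat solutions $y$ correspond to the real flat solutions of~\eqref{system}, and the flat solutions of $\y'=A\y$ satisfy $L(y)=0$.

Take $U$ and $\Lambda=\operatorname{diag}(\lambda_0,\dots,\lambda_r)$ as in Lemma~\ref{diagonal}. Choose
$$e_j=m_j\ex^{\im\phi_j}\quad\text{with}\quad e_j^\dagger=\lambda_j,\quad m_j\in M^>,\quad\phi_j\in M.$$
The $j$th column of $U$ times $e_j$ solves $\y'=A\y$, and its first entry is nonzero. Therefore:
\begin{equation}\label{flatmode}
\text{if $m_j$ is flat and $\phi_j\succ1$, then there is a flat mode.}
\end{equation}

\begin{lemma}\label{levinson}
Let $\varepsilon$ be a flat matrix of continuous germs, let $u\ne0$ solve $u'=(A+\varepsilon)u$, and put $w=U^{-1}u$. Then for some $j$ and $c\in\C^\times$ we have $\|w\|\asymp m_j$ and $w_j\sim c\,e_j$.
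\end{lemma}

\begin{proof}
We have $w'=(\Lambda+U^{-1}\varepsilon U)w$, and $U^{-1}\varepsilon U$ is integrable. Each $\Re(\lambda_i-\lambda_j)$ lies in $M$, so eventually has constant sign. Thus Levinson's theorem \cite[Theorem~1.3.1]{Ea} applies. It gives a fundamental system of solutions $e_j\big(\mathbf e_j+o(1)\big)$, where the $\mathbf e_j$ are the standard basis vectors. Among the $j$ that occur in $w$, take one with $m_j$ largest for $\preceq$.
\end{proof}

\begin{lemma}\label{green}
Let $\nu\in M^>$. For all large $s_0$ there is a linear operator $J$, defined on the continuous maps $h\colon[s_0,\infty)\to\C^{r+1}$ with $h\preceq\nu$, such that $(Jh)'=\Lambda Jh+h$, and such that $\|h\|\leq c\nu$ on $[s_0,\infty)$ implies $\|Jh\|\leq cx^2\nu$ there.
\end{lemma}

\begin{proof}
Take $s_0\geq1$ such that each $x^2\nu/m_j$ is monotone on $[s_0,\infty)$. The $j$th entry of $Jh$ is $-e_j\int_x^\infty h_j/e_j$ if that function decreases, and $e_j\int_{s_0}^xh_j/e_j$ otherwise. The bound follows from $\int_1^\infty s^{-2}\,ds=1$.
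\end{proof}

\subsection*{Existence and rigidity}

\begin{prop}\label{exist}
Let $\mu\in M^>$ be flat, and let $y_0$ be a real germ with $L(y_0)=0$ and $\y_0=O_F(\mu)$. Then there is a flat solution $y$ with $\y-\y_0=O_F(\mu^{3/2})$. If $y_0\in M$ and $\mu^\dagger\in\cO_F$, we can take $y\in M$.
\end{prop}

\begin{proof}
Take $J$ for $\nu=\mu^{7/4}$. Consider the continuous $u\colon[s_0,\infty)\to\R^{r+1}$ with $\|u\|\leq\mu^{3/2}$, with the metric $\sup\|u-v\|\mu^{-3/2}$, and the map
$$u\ \longmapsto\ \Re\big(UJU^{-1}N(\y_0+u)\big).$$
By \eqref{lipschitz} we have $U^{-1}N(\y_0+u)=O_F(\mu^2)$, uniformly in $u$, so the image of $u$ is $O_F(\mu^{7/4})$. Likewise, if $u$, $v$ have distance $\delta$, their images differ by $\delta\cdot O_F(\mu^{7/4})$. Since $\mu^{1/4}$ is flat, the map is a contraction of this complete space for large $s_0$. For its fixed point $u$, the sum $\y_0+u$ solves \eqref{system}.

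Now let $y_0\in M$ and $\mu^\dagger\in\cO_F$, and put $Q(Y)=P(f+y_0+\mu^{3/2}Y)$. Then
$$Q_0=O_F(\mu^2),\qquad Q_1\succeq S(f)\mu^{3/2},\qquad Q_d=O_F(\mu^3)\quad(d\geq2).$$
Lemma~\ref{hensel} gives a zero $v\prec1$ of $Q$ in $M$. Take $y=y_0+\mu^{3/2}v$.
\end{proof}

\begin{prop}\label{rigid}
If there is no flat mode, then every flat solution lies in $M$.
\end{prop}

\begin{proof}
We first show that the hypothesis persists when $f$ is replaced by $f+y_1$, for a flat solution $y_1\in M$. This changes $A$ by a flat matrix. Suppose $z\in K\ex^{\im\phi}$ is a flat mode at $f+y_1$, and apply Lemma~\ref{levinson} to $u=(z,\dots,z^{(r)})$. We get $j$ with $m_j$ flat and $w_j\sim ce_j$, where $w_j\in K\ex^{\im\phi}$. Bounded elements of $K$ have limits, so $\ex^{\im(\phi-\phi_j)}$ has a limit. Thus $\phi-\phi_j\preceq1$ and $\phi_j\succ1$, which contradicts \eqref{flatmode}.

Suppose $y\notin M$ is a flat solution. For each flat solution $y_1\in M$, the difference $\y-\y_1$ solves a system as in Lemma~\ref{levinson}, by the mean value theorem. So up to moderate factors $\|\y-\y_1\|$ equals one of the finitely many $m_j$. Choose $y_1$ such that this $m_j$ is least for $\preceq$. By the first paragraph we may replace $f$, $y$ by $f+y_1$, $y-y_1$, and choose $U$, $\Lambda$ anew. It then suffices to find a flat solution $y_2\in M$ with $\y-\y_2=O_F\big(\|\y\|^{3/2}\big)$.

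Put $w=U^{-1}\y$. By Lemma~\ref{levinson}, $\|w\|\asymp\mu$ where $\mu$ is one of the $m_j$. So $\mu$ is flat and $\mu^\dagger\in\cO_F$. We have $w'=\Lambda w+h$ with $h=O_F(\mu^2)$. With $J$ for $\nu=\mu^{7/4}$,
$$w\ =\ Jh+\sum_jc_je_j\mathbf e_j,\qquad c_j\in\C,\quad Jh\preceq x^2\mu^{7/4}.$$
If $c_j\ne0$, then $m_j\preceq\mu$, so $\phi_j\preceq1$ by \eqref{flatmode}, and $e_j\in K$. Hence the vector $\y_0=\Re\big(U\sum_j c_je_j\mathbf e_j\big)$ has entries in $M$. It satisfies
$$L(y_0)=0,\qquad \y_0=O_F(\mu),\qquad \y-\y_0=O_F(\mu^{3/2}).$$
The last part of Proposition~\ref{exist} now yields $y_2$.
\end{proof}

\begin{cor}\label{firm}
If $f$ is firm over $B$ and $\R(\ex^x)\subseteq B\subseteq\E$, then $f\in\E$.
\end{cor}

\begin{proof}
Take $M\supseteq B\langle f\rangle$. Let $\widetilde M\in\cM$ be arbitrary, and let $\theta\colon M\to\widetilde M$ be an isomorphism over $B$. Then $\theta f$ is firm over $B$, with the same minimal annihilator~$P$. For each $j$ and each $\varepsilon\in B^>$, some $b\in B$ is within $\varepsilon$ of $f^{(j)}$, and hence within $\varepsilon$ of $\theta f^{(j)}$. So $y=f-\theta f$ is a $B$-flat solution of $P(\theta f+y)=0$. By density, $\theta f$ is $B$-moderate and the separant of $P$ at $\theta f$ is not $B$-flat. Proposition~\ref{rigid}, applied in $\widetilde M$ with $F=B$, gives $y\in\widetilde M$. Thus $f\in\widetilde M$.
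\end{proof}

\noindent
So $\E$ has the closure properties required of $\E_0$. Intersecting all subfields of $\E$ with these properties shows that $\E_0$ exists and that $\E_0\subseteq\E$.

\section{Oscillating Derivations}\label{s:der}

\noindent
An \emph{oscillating derivation} of a Hardy field $C\subseteq M$ is a derivation $D\colon C\to K\ex^{\im\phi}$, with $\phi\succ1$ in $M$, such that $D(a')=(Da)'$ for all $a$. It vanishes on $C\cap\R(\ex^x)$, because $y'=0$ and $y'=y$ have no oscillatory solutions.

Let $c\in M$ have minimal annihilator $Q$ over $C$, of order $r$, with linearization $L$ at~$c$. Let $Q^D$ result from applying $D$ to the coefficients of $Q$. For $y\in K\ex^{\im\phi}$,
\begin{equation}\label{criterion}
\text{$D$ extends to $C\langle c\rangle$ with $Dc=y$}\quad\Longleftrightarrow\quad L(y)=-Q^D(c).
\end{equation}
Indeed, the equation is the condition for extending $D$ to $C(c,\dots,c^{(r)})$ by $Dc^{(j)}=y^{(j)}$. The commutator of this extension with $\partial$ vanishes on $C(c,\dots,c^{(r-1)})$, hence on its algebraic extension $C\langle c\rangle$.

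Thus the oscillating modes of $f$ over $B$ are the nonzero values $Df$ of the oscillating derivations of $B\langle f\rangle$ that vanish on $B$. By restriction, a mode over $B\supseteq\R(\ex^x)$ is a mode over $\R(\ex^x)$. \emph{From now on ``mode of $f$'' means ``oscillating mode of $f$ over $\R(\ex^x)$''.} If $f\in F$ has a mode $z$, then $z^\dagger\in\cO_F$, and the corresponding derivation takes its values in $z\cO_F$.

\emph{In the next two lemmas $C$ is a Hardy subfield of $F$, finitely generated as a differential field over $\R(\ex^x)$. Also $z$ is oscillatory with $z^\dagger\in\cO_F$, and $D\colon C\to z\cO_F$ is an oscillating derivation.}

\begin{lemma}\label{extend}
For $c\in F$, $D$ extends to an oscillating derivation $C\langle c\rangle\to z\cO_F$.
\end{lemma}

\begin{proof}
The leading coefficient of $L$ lies in $F^\times$, and $Q^D(c)\in z\cO_F$. So Corollary~\ref{linear} solves the equation in \eqref{criterion} with $y\in z\cO_F$. All derivatives of $y$ lie in $z\cO_F$.
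\end{proof}

\begin{lemma}\label{deform}
If $z$ is flat, there is an isomorphism $\theta$ of $C$ onto a Hardy field, not necessarily contained in $M$, such that
$$\theta a\ =\ a+\Re Da+O_F\big(|z|^{3/2}\big)\qquad(a\in C).$$
\end{lemma}

\begin{proof}
By the differential primitive element theorem \cite[Chapter~II, \S8]{Ko}, $C=\R(\ex^x)\langle f\rangle$ for some $f$. Let $P$ be its minimal annihilator, of order $r$. Apply Proposition~\ref{exist} with $y_0=\Re Df$ and $\mu=|z|$ to get a flat solution $y$. The algebraic relations among $f,\dots,f^{(r)}$ over $\R(\ex^x)$ are the multiples of $P$. So $f^{(j)}\mapsto(f+y)^{(j)}$, for $j\leq r$, defines a ring morphism $\theta$ on $\R(\ex^x)[f,\dots,f^{(r)}]$. Since $\theta a-a$ is flat, $\theta a\sim a$ for $a\ne0$. Hence $\theta$ extends to an order preserving embedding of $C$. It commutes with $\partial$ because $P(f+y)=0$. The estimate is Taylor's formula.
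\end{proof}

\begin{cor}\label{notinE}
If $f\in F$ has an $F$-flat mode, then $f\notin\E$.
\end{cor}

\begin{proof}
Let $z$ be the mode. Lemma~\ref{deform} gives a germ $\theta f$ in a Hardy field with $\theta f-f=\Re z+o(z)$. This difference changes sign infinitely often, so no Hardy field contains both $f$ and $\theta f$.
\end{proof}

\section{Scales}\label{s:scales}

\noindent
A \emph{scale} in $M$ is a chain $\R=M_0\subseteq M_1\subseteq\dots\subseteq M_n$ of Hardy subfields, with positive elements $t_k\in M_k$ and $t_1=\ex^{-x}$, such that for $k=1,\dots,n$ and $t=t_k$:
\begin{enumerate}
\item[(S1)] $t^\dagger\in M_{k-1}$, and $t^s\in M_k$ for all $s\in\R$;
\item[(S2)] $t^s\prec c$ for all $s>0$ and $c\in M_{k-1}^\times$;
\item[(S3)] each $f\in M_k$ has a sequence of \emph{terms} $\tau_i=c_it^{s_i}$, with $c_i\in M_{k-1}^\times$ and $s_0<s_1<\cdots$, such that $f-\sum_{i<j}\tau_i\sim\tau_j$ for all indices $j$. Either the sequence is finite and has sum $f$, or $s_i\to\infty$.
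\end{enumerate}
Each term satisfies $\tau_i^\dagger\in M_{k-1}$. A germ is $M_k$-flat iff it is $\prec t^s$ for all $s$.

Let $\Tg$ be the field of grid-based transseries over $\R$~\cite{vdH06}. It is a closed $H$-field with constant field $\R$; see the example in \cite[Section~4]{RDC}. A closed $H$-field is d-closed in each $H$-field extension with the same constants \cite[Theorem~4.1]{RDC}. So the image of any embedding $M\to\Tg$ consists of all d-algebraic elements of $\Tg$.

\begin{lemma}\label{scale}
For each $f\in M$ there are $m$ and a scale $M_0\subseteq\dots\subseteq M_n$ in $M\circ\exp_m$ with $f\circ\exp_m\in M_n$.
\end{lemma}

\begin{proof}
The Hardy field $\R(x,\log x,\log\log x,\dots)$ is $\omega$-free, so $M$ is its Newton-Liouville closure \cite[Corollary~6.11]{RDC}. Hence there is an embedding $M\to\Tg$ that fixes $x$ and its iterated logarithms. Replacing $M$ by $M\circ\exp_m$ corresponds to $m$ upward shifts in $\Tg$. By the incomplete transbasis theorem \cite[Section~4.4]{vdH06}, after such shifts $f$ has an expansion in a plane transbasis $b_1=\ex^x,b_2,\dots,b_n$.

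This means the following. Let $W_k$ be the field of grid-based series in the monomials $b_1^{s_1}\cdots b_k^{s_k}$, with real exponents, and let $W_0=\R$. Then $f\in W_n$, each $W_k$ is a differential field closed under real powers of positive elements, and $b_k^\dagger\in W_{k-1}$. Moreover $b_k^{-s}\prec W_{k-1}^\times$ for $s>0$. Each element of $W_k$ is a sum of terms $c_ib_k^{-s_i}$ with $c_i\in W_{k-1}$, where the $s_i$ are finite in number or tend to $\infty$.

Identify the shifted $M$ with its image, and put $M_k=M\cap W_k$. We claim that the terms of each $g\in M_k$ lie in $M$. Taking the coefficient of $b_k^0$ is a morphism of differential rings from the series with all $s_i\geq0$ to $W_{k-1}$. It sends $g^\dagger$ to $\tau^\dagger$, where $\tau$ is the first term of $g$. Hence $\tau^\dagger$ is d-algebraic over $\R$, and so $\tau\in M$. Subtracting $\tau$ and repeating proves the claim.

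Discard the indices $k$ with $M_k=M_{k-1}$. For any other $k\geq2$, the claim gives a term $cb_k^{-s}\in M$ with $c\neq0$ and $s\ne0$. Then $t_k=|c|^{1/s}b_k^{-1}$ lies in $M_k$. Every term $\tilde cb_k^{-\tilde s}\in M$ is an $M_{k-1}$-multiple of $t_k^{\tilde s}$, and (S1)--(S3) follow.
\end{proof}

\section{Proof of Theorems A and B}\label{s:main}

\noindent
Fix a scale in $M$. To make the induction work, we consider germs that are merely close to $\E$.

\begin{prop}\label{key}
Let $k\geq1$ and $f\in M_k$. Suppose that $g-f$ is $M_k$-flat for some $g\in\E$, and that $f$ has no $M_k$-flat mode. Then $f$ and all its terms lie in $\E_0$.
\end{prop}

\begin{proof}
We use induction on $k$. Put $t=t_k$, and let $\tau_0,\tau_1,\dots$ be the terms of $f$.

Suppose first that all terms lie in $\E_0$. If there are finitely many, we are done. Otherwise put $B=\R(\ex^x)\langle\tau_0,\tau_1,\dots\rangle\subseteq\E_0\cap M_k$. Then $B$ is cofinal in $M_k$, and $f$ lies in the closure of $B$ in $M_k$. That closure is a differential field, so $B$ is dense in $B\langle f\rangle$. A $B$-flat oscillating mode of $f$ over $B$ would be an $M_k$-flat mode of $f$. So $f$ is firm over $B$, and $f\in\E_0$.

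Now suppose some term is not in $\E_0$, and let $\tau_j$ be the first. The terms for $k=1$ lie in $\E_0$, so $k\geq2$. We shall obtain a contradiction.

\medskip\noindent
\emph{Step 1: descent.} Put $F=M_{k-1}$, $h=\sum_{i<j}\tau_i\in\E_0$, and
$$f_1=(f-h)^\dagger\in M_k,\qquad g_1=(g-h)^\dagger\in\E,\qquad u=\tau_j^\dagger\in F.$$
Then $g_1-f_1$ is $M_k$-flat, and $f_1-u\preceq t^s$ for some $s>0$. So $g_1-u$ is $F$-flat. Also $u\notin\E_0$, since $\E_0$ is Liouville closed. By the inductive hypothesis, $u$ has an $F$-flat mode $z\in K\ex^{\im\phi}$.

Let $P$ be a minimal annihilator of $f_1$ over $\R(\ex^x)$. Let $L$ be its linearization at $f_1$, with leading coefficient $a\in M_k^\times$. Choose $N>2$ so large that $\ex^xt^{N-2}\prec a$, and also $t^N\prec z$ if $z$ is not $M_k$-flat. Truncating the expansion of $f_1$ gives
$$p\ =\ u+\sum_{i=1}^lc_it^{s_i},\qquad c_i\in F,\quad s_i>0,\quad f_1-p\prec t^N.$$
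Put $C=\R(\ex^x)\langle u,c_1,\dots,c_l,t^\dagger\rangle\subseteq F$. By Lemma~\ref{extend} there is an oscillating derivation $D\colon C\to z\cO_F$ with $Du=z$.

\medskip\noindent
\emph{Step 2: $z$ is $M_k$-flat.} Suppose not. Take $\theta$ for $C$ and $D$ as in Lemma~\ref{deform}, and a maximal Hardy field $\widetilde M\supseteq\theta(C)$. We have $\theta(t^\dagger)-t^\dagger\preceq b|z|$ for some $b\in F^>$. The germ $x^2b|z|\in M$ is $F$-flat, hence eventually decreasing. Therefore
$$I\ :=\ -\int_x^\infty\big(\theta(t^\dagger)-t^\dagger\big)\ =\ O_F(z).$$
The germ $\tilde t=t\ex^I$ has logarithmic derivative $\theta(t^\dagger)$. So it lies in $\widetilde M$, as does
$$\tilde p\ :=\ \theta u+\sum_{i=1}^l\theta(c_i)\,\tilde t^{\,s_i}.$$
Now $\theta u-u=\Re z+o(z)$. Also $\theta(c_i)\tilde t^{\,s_i}-c_it^{s_i}=O_F(zt^{s_i})$, which is $o(z)$ by (S2). Finally $g_1-p\prec t^N\prec z$. Thus
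$$\tilde p-g_1\ =\ \Re z+o(z)$$
changes sign infinitely often. But $g_1\in\E$, so $\tilde p-g_1\in\widetilde M$. This is a contradiction.

\medskip\noindent
\emph{Step 3: $f_1$ has an $M_k$-flat mode.} Let $R$ be the differential ring of finite sums $\sum_sq_st^s$ with $q_s\in C$. The $t^s$ are linearly independent over $C$, by (S2). Corollary~\ref{linear} gives $\eta\in z\cO_F$ with $\eta'=D(t^\dagger)$. Setting $D(t^s)=s\eta t^s$ extends $D$ to a derivation $R\to K\ex^{\im\phi}$ that commutes with $\partial$. If $q\in R$ and $q\preceq t^s$, then all exponents in $q$ are $\geq s$. Hence
\begin{equation}\label{small}
q\in R,\ q\preceq t^s\quad\Longrightarrow\quad Dq=O_F(zt^s).
\end{equation}
In particular $Dp\sim z$, and all derivatives of $Dp$ are $O_F(z)$.

The germs $f_1$, $p$, their derivatives, and the coefficients of $P$ are $F$-moderate. All derivatives of $f_1-p$ are $O_F(t^N)$. So $P(p)=P(p)-P(f_1)\preceq t^{N-1}$. Moreover, the linearization $L_p$ of $P$ at $p$ differs from $L$ by an operator with coefficients $O_F(t^N)$. Since $L_p(Dp)=D\big(P(p)\big)$, it follows from \eqref{small} that
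$$L(Dp)\ \preceq\ zt^{N-2}.$$
Corollary~\ref{linear} gives $y\in K\ex^{\im\phi}$ with $L(y)=L(Dp)$ and $y\preceq\ex^xzt^{N-2}/a\prec z$. Then $z_1:=Dp-y\sim z$ is a mode of $f_1$, and it is $M_k$-flat by Step~2.

\medskip\noindent
\emph{Step 4: return to $f$.} By Lemma~\ref{extend}, with $M_k$ in the role of $F$, there is an oscillating derivation $D_1$ of $\R(\ex^x)\langle f,h\rangle$ with $M_k$-flat values and $D_1f_1=z_1$. As $h\in\E$, Corollary~\ref{notinE} gives $D_1h=0$. Since $f_1=(f-h)^\dagger$ and $z_1\neq0$, we get $D_1f\ne0$. So $D_1f$ is an $M_k$-flat mode of $f$, contrary to assumption.
\end{proof}

\begin{proof}[Proof of Theorem~A]
If $f\circ\exp_m\in\E_0$, then $f\in\E$, by Corollary~\ref{firm} and Lemma~\ref{facts}(iv). Conversely, let $f\in\E$. Lemma~\ref{scale} gives $m$ and a scale such that $g:=f\circ\exp_m\in M_n$. We have $g\in\E$, so $g$ has no $M_n$-flat mode by Corollary~\ref{notinE}. Proposition~\ref{key} now yields $g\in\E_0$.
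\end{proof}

\noindent
The same arguments give a test for membership, by recursion on $k$. It starts from $M_0=\R\subseteq\E$.

\begin{cor}\label{test}
Let $f\in M_k$, $k\geq1$, have terms $\tau_0,\tau_1,\dots$. Then $f\in\E$ if and only if all the germs $\tau_i^\dagger\in M_{k-1}$ lie in $\E$ and $f$ is firm over $\R(\ex^x)\langle\tau_0,\tau_1,\dots\rangle$.
\end{cor}

\begin{proof}
The conditions suffice by Corollary~\ref{firm}. If $f\in\E$, then Corollary~\ref{notinE} and Proposition~\ref{key} show that all $\tau_i$ lie in $\E$. Firmness was verified at the start of the proof of that proposition.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $f\in\E$. By Lemma~\ref{facts}(iii), the given isomorphism extends to an isomorphism $\theta\colon M\to\widetilde M$ between members of $\cM$.

Inside any member of $\cM$, the field $\E_0$ is the smallest Liouville closed differential subfield containing $\R$ that is closed under firm extensions. Here we use that all germs firm over subfields of $\E$ containing $\ex^x$ lie in that member, by Corollary~\ref{firm}. This description is algebraic, so every isomorphism between members of $\cM$ maps $\E_0$ onto $\E_0$.

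Take $n$ with $f\circ\exp_n\in\E_0$. Let $\ell$ be the $n$th iterated logarithm, and put $\tilde\ell=\theta\ell\in\E_0$. The map
$$M\circ\ell^{\inv}\to\widetilde M\circ\tilde\ell^{\inv},\qquad a\circ\ell^{\inv}\mapsto\theta(a)\circ\tilde\ell^{\inv}$$
is an isomorphism between members of $\cM$. Hence $g\circ\tilde\ell^{\inv}\in\E_0$, and so $g\in\E\circ\tilde\ell\subseteq\E$.
\end{proof}

\begin{cor}\label{canonical}
The image of $\E$ under an embedding $M\to\Tg$ over $\R(x)$ depends neither on $M\in\cM$ nor on the embedding.
\end{cor}

\begin{proof}
Two such embeddings have the same image, so they differ by an isomorphism over $\R(x)$. Apply Theorem~B to it and to its inverse.
\end{proof}

\section{Applications}\label{s:appl}

\noindent
Composing with $\exp$ in Corollaries~\ref{firm} and~\ref{notinE} gives the following. It covers, for instance, the germs whose transseries is a Laurent or Puiseux series.

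\begin{cor}\label{dense}
Let $B$ be a Hardy field with $\R(x)\subseteq B\subseteq\E$, and let $f\in M$ be such that $B$ is dense in $B\langle f\rangle$. Then $f\in\E$ if and only if $f$ is firm over $B$.
\end{cor}

\begin{example}
The Painlev\'e equation $y''=6y^2-x$ has a solution in $\R(\!(x^{-1/2})\!)$ with leading term $-\sqrt{x/6}$. Let $f\in M$ correspond to it under an embedding $M\to\Tg$ over $\R(x)$. An oscillating mode $z=m\ex^{\im\phi}$ of $f$ over $\R(x^{1/2})$ satisfies $z''=12fz$. So $m^2\phi'$ is constant and $\phi'\asymp x^{1/4}$, which gives $m\asymp x^{-1/8}$. Hence $f\in\E$.
\end{example}

\noindent
The next result detects integers by the termination of a series, an idea familiar from~\cite{DL}.

\begin{prop}\label{integers}
Let $c\in\R$. The equation $y''+y=x^c\ex^x$ has a solution in $\E$ if and only if $c\in\N$.
\end{prop}

\begin{proof}
For $c\in\N$ there is a solution in $\R[x]\ex^x$. Suppose $c\notin\N$ and $y\in\E$ is a solution. Then $v=x^{-c}\ex^{-x}(y'+\im y)\in\E[\im]$ satisfies
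$$v'+av=1,\qquad a:=1-\im+c/x.$$
The only solution of this equation in $\C(\!(x^{-1})\!)$ is $\hat v=\sum_n v_nx^{-n}$, where $(1-\im)v_0=1$ and $(1-\im)v_{n+1}=(n-c)v_n$. It diverges, so there is no rational solution.

The series $\hat v$ is the asymptotic expansion of $v$. To see this, put $w=v-\sum_{n<N}v_nx^{-n}$, so that $w'+aw\preceq x^{-N}$. If $w\succ x^{-N}$, then $\Im w^\dagger\sim1$. This is impossible, since elements of $K^\times$ have bounded argument.

We claim that $\hat v$ and its conjugate are algebraically independent over $\C(x)$. Otherwise take a monic relation $Q\in\C(x)[X,Y]$ whose leading monomial $X^kY^l$ is least in the degree-lexicographic order. Extend the derivation by $X'=1-aX$ and $Y'=1-\bar aY$. By minimality, $Q'+(ka+l\bar a)Q=0$. A nonzero coefficient $q$ of another monomial of degree $k+l$ would then have $q^\dagger\in\C^\times$, so there is none. If $k\geq1$, the coefficient $q$ of $X^{k-1}Y^l$ therefore satisfies $q'+aq=-k$. This gives a rational solution, a contradiction. The case $l\geq1$ is symmetric.

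So the Hardy field $C=\R(x)(\Re v,\Im v)$ embeds into $\R(\!(x^{-1})\!)$, and $\R(x)$ is dense in it. Setting $Dv=x^{-c}\ex^{(\im-1)x}$ and $D\bar v=0$ defines an oscillating derivation of $C$ over $\R(x)$. Its value at $\Re v$ is nonzero and smaller than all powers of $x$. By Corollary~\ref{dense}, $\Re v\notin\E$, a contradiction.
\end{proof}

\begin{cor}\label{undec}
The set $\N$ is existentially definable in the differential field $\E$. In particular, the theory of $\E$ is undecidable.
\end{cor}

\begin{proof}
The field $\E$ is invariant under translations of $x$, by Lemma~\ref{facts}(iv). So by Proposition~\ref{integers} the formula
$$c'=0\ \wedge\ \exists\xi,u,y\,\big(\xi'=1\wedge u\ne0\wedge\xi u'=(\xi+c)u\wedge y''+y=u\big)$$
defines $\N$.
\end{proof}

\noindent
Our proof depends on Lemma~\ref{scale}, and so is confined to germs that are d-algebraic over $\R$.

\begin{question}
For an arbitrary Hardy field $H$, not necessarily d-algebraic over $\R$, is there a similar description of the germs that are d-algebraic over $H$ and lie in all maximal Hardy fields containing $H$?
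\end{question}

\end{document}
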